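\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ZC}{\mathcal{Z}(\mathcal{C})}
\newcommand{\Cob}{\mathrm{Cob}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ptr}{\operatorname{ptr}}
\newcommand{\horn}{H^{\curlywedge}}

\begin{document}

\title{Polynomial invariants of handlebody-knots derived from non-semisimple Hopf algebras}
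\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Ishii and Masuoka attached an invariant $v_A$ of handlebody-links to each finite-dimensional unimodular Hopf algebra $A$ whose integral satisfies a symmetry condition.
We remove the condition, and prove that $v_A$ is identically zero exactly when $A$ is not semisimple.
For spherical $A$ we construct a polynomial invariant of handlebody-knots which determines $v_A$, and which is non-trivial whenever $\dim A>1$.
For the finite quantum group $\overline{U}_q$ at a root of unity of odd order it is non-trivial in every genus.
The general results are proved for finite tensor categories.
\end{abstract}

\section{Introduction}

By a \textit{handlebody-link} we mean a non-empty finite union $H$ of disjoint handlebodies of positive genus in $S^3$, considered up to isotopy.
It is a \textit{handlebody-knot} if it is connected.
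Its \textit{exterior} $E(H)$ is the closure of $S^3\setminus H$.
Our purpose is to decide when the known Hopf-algebraic invariants of handlebody-links vanish, and to construct finer invariants which survive when they do.

Ishii and Masuoka~\cite{IM} derived invariants from quantum-commutative quantum-symmetric algebras in braided tensor categories.
Their main example is a finite-dimensional unimodular Hopf algebra $A$, with integrals $\lambda\in A^*$ and $\Lambda\in A$ such that $\lambda(\Lambda)=1$.
The resulting invariant is zero unless $A$ is cosemisimple.
They therefore modified it to an invariant $v_A$, under the assumption
\begin{equation}\label{eq:assumption}
\lambda(z)=\lambda(S(z))\quad\text{for all $z$ in the center $Z(A)$},
\end{equation}
which fails for some $A$.
They verified \eqref{eq:assumption} for the finite quantum group $\overline{U}_q$ of $sl_2$, and left open whether its invariant is non-trivial.
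Shimizu~\cite{Sh1} extended the construction to unimodular finite tensor categories.

We show that $v_A$ is well defined without \eqref{eq:assumption}, over any field, and that it vanishes on all handlebody-links if and only if $A$ is not semisimple (Theorem~\ref{thm:unimodular}).
The same holds in Shimizu's generality.
In particular, the invariant derived from $\overline{U}_q$ is zero for every $q$.
More generally, for handlebody-knots of genus at least $2$, an arbitrary quantum-commutative quantum-symmetric algebra in a braided finite tensor category contributes only through its separable factors (Corollary~\ref{cor:general}).

The vanishing is caused by a factor $\varepsilon(\Lambda)$, which can be removed.
Let $A$ be spherical, as every $\overline{U}_q$ is.
For a handlebody-knot $H$ and a primitive class $\phi\in H^1(E(H);\mathbb{Z})$ we define a polynomial $P_A(H,\phi;t)$ such that
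\[ v_A(H)=-\varepsilon(\Lambda)\,P_A'(H,\phi;0) \]
for every $\phi$ (Theorem~\ref{thm:polynomial}).
The set of these polynomials is an invariant of $H$.
It distinguishes the trefoil from the trivial knot whenever $\dim A>1$ (Theorem~\ref{thm:nontrivial}).
For $\overline{U}_q$ with $q^2$ of odd order it detects knotting in every genus (Theorem~\ref{thm:Uq}); for even order we prove this only in genus $1$.
A unimodular Hopf algebra which is not spherical has first to be embedded in a spherical one of twice the dimension (Remark~\ref{rem:nonspherical}).
We also find that in characteristic zero $v_A(H)$ always depends only on $E(H)$.

We remark on the origin of our methods.
The model for the vanishing theorem is the result of Ohtsuki~\cite{Oh} and Kerler~\cite{Ke} that non-semisimple Hennings invariants vanish on closed $3$-manifolds with positive first Betti number.
The operator $\pi$ in Section~3 is the unnormalized projector of Kirillov and Ostrik~\cite{KO}.
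Lemma~\ref{lem:torus} is a form of modular invariance, as studied by Kong and Runkel~\cite{KR} in the semisimple case and by Fuchs, Schweigert and Stigner~\cite{FSS} for factorizable Hopf algebras; for its interpretation in terms of boundaries, see~\cite{KKOSS}.
The passage from a functor on cobordisms to a polynomial is due to Turaev and Viro; see Gilmer~\cite{Gi}.

The sections are arranged as follows.
Section~2 recalls the Kerler--Lyubashenko functor on connected cobordisms.
Section~3 proves the vanishing theorem, and Section~4 applies it to unimodular Hopf algebras and tensor categories.
Section~5 constructs the polynomials.
Sections~6 and~7 give examples and prove non-triviality.

\section{The category of connected cobordisms}

We work over an algebraically closed field $k$ of any characteristic, and follow~\cite{EGNO} for finite tensor categories.
The unit object, the braiding and the twist are denoted by $\one$, $c$ and $\theta$.
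We put $c^2_{X,X'}=c_{X',X}\,c_{X,X'}$, and read diagrams upward.
A \textit{modular category} is a non-degenerate ribbon finite tensor category, which need not be semisimple.

Let $\M$ be a modular category.
An object of the category $\Cob$ is a compact connected oriented surface with one parametrized boundary circle, and with finitely many framed points colored by objects of $\M$.
A morphism $\Sigma\to\Sigma'$ is a compact connected oriented $3$-manifold with boundary $(-\Sigma)\cup(S^1\times[0,1])\cup\Sigma'$, containing an $\M$-colored ribbon graph which ends at the marked points.
The tensor product is the boundary sum.
We write $X$ for the disk with one point colored by $X$.

The category $\Cob$ is ribbon; cf.~\cite{CY}.
A ribbon diagram labeled by its objects and morphisms represents the following manifold.
In the cube, replace the neighborhood $D^2\times[0,1]$ of each strand labeled $\Sigma$ by $\Sigma\times[0,1]$, and replace each coupon by its label.

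A \textit{ring} around a vertical strand is a horizontal circle encircling the strand, together with an edge, the \textit{tail}, which rises from its leftmost point to the top of the cube.
A regular neighborhood of the ring is a solid torus $Y$ which meets the top in a disk.
The rest of $\partial Y$ is a one-holed torus $\Theta$.
If the strand is colored by $X$, then removing $Y$ from the cube leaves a morphism $C_X:X\to\Theta\otimes X$.

The following is the theory of Kerler and Lyubashenko~\cite{KL}.
For the version with ribbon graphs, and for the relation between surfaces with and without boundary, see~\cite{DGGPR,DR}.

\begin{proposition}\label{prop:KL}
There is a functor $J:\Cob\to\M$ with the following properties.
\begin{itemize}
\item[(1)] $J$ is a ribbon functor.
On ribbon graphs in the cube it is the Reshetikhin--Turaev functor.
\item[(2)] $J(\Theta)$ is self-dual, and is the coend of $\M$.
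That is, $\xi\mapsto(\xi\otimes\id_X)J(C_X)$ is a bijection from $\Hom(J(\Theta),X')$ to the space of morphisms $X\to X'\otimes X$ natural in $X$.
\item[(3)] There is a functor $V$, from closed connected surfaces with colored points and connected cobordisms with ribbon graphs to vector spaces, such that $V(\Sigma\cup D^2)\simeq\Hom(\one,J(\Sigma))$ naturally in $\Sigma\in\Cob$.
\end{itemize}
\end{proposition}

The functor is computed from surgery presentations.
A surgery curve, also called a \textit{red} curve, is evaluated by cutting it open, coloring it by a variable object, and applying the universal property and the integral of the coend.
Blowing down a $\pm1$-framed red unknot produces a non-zero scalar $\Delta_\pm$.
Strictly speaking, the cobordisms in Proposition~\ref{prop:KL} carry a signature defect, a change of which multiplies $J$ by a non-zero scalar.
This does not affect vanishing statements.
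If $\Delta_+=\Delta_-$, we rescale the integral so that both equal $1$.
Then the signature defect plays no role, and the proposition holds as stated.

\section{Quantum-commutative quantum-symmetric algebras in finite tensor categories}

Let $\B$ be a braided finite tensor category, and let $A$ be a \textit{quantum-commutative quantum-symmetric algebra} in $\B$.
Thus $A$ has an associative product $m$ and a self-duality $(\ev,\coev)$ such that
\[ \ev(m\otimes\id)=\ev(\id\otimes m),\qquad m\,c_{A,A}=m,\qquad \ev\,c_{A,A}=\ev. \]
By~\cite[Section~3]{IM} it defines a braided functor $F_A$ on handlebody-tangles, which assigns $m$, $\ev$, $\coev$ to a trivalent vertex, a cap and a cup.

A tangle $\horn$ \textit{horned} to a handlebody-link $H$ is obtained by joining one component of $H$ to the top of the cube by a solid tube.
It depends only on $H$ and that component, since the tube and the ball outside the cube can be shrunk toward the component.
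We have $F_A(\horn):\one\to A$.

We call $A$ \textit{simple} if it has a unit $u$ and exactly two ideals.
Then $\Hom(\one,A)=ku$, and we define $d\in k$ by
\[ m\circ\coev=d\,u. \]
If $d\ne0$, then $A$ is separable, with separability idempotent $d^{-1}\coev$.

\begin{lemma}\label{lem:envelope}
In studying $F_A$ we may assume that $\B$ is modular and $\theta_A=\id$, without changing the subobjects of $A$.
\end{lemma}

\begin{proof}
A braided finite tensor category embeds in its center as a full braided subcategory closed under subobjects, and the center is unimodular~\cite{ENO}.
So we may assume that $\B$ is unimodular.

Next we adjoin a twist, as in~\cite{RT,St}.
Define a natural automorphism $\gamma$ of the identity functor by $\ev_X\,c^2_{X^*,X}=\ev_X(\id\otimes\gamma_X^{-1})$.
The pairs $(X,\tau)$ with $\tau\in\End(X)$ and $\tau^2=\gamma_X$ form a ribbon category $\widetilde{\B}$, with braiding $c$, twist $\tau$, and tensor product
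\[ (X,\tau)\otimes(X',\tau')=(X\otimes X',\,c^2_{X,X'}(\tau\otimes\tau')). \]
If $\B$ is the category of modules over a finite-dimensional algebra $B$, then $\widetilde{\B}$ is that over $B[\tau]/(\tau^2-\gamma)$, so it is finite.
Its simple objects are simple in $\B$, since $\tau$ acts on them by scalars.

Let $Q$ and $\widetilde{Q}$ be the projective covers of the unit in $\B$ and $\widetilde{\B}$.
In $\B$, the object $\widetilde{Q}$ is a summand of $Q\oplus Q$, whose socle is $\one\oplus\one$.
As $\widetilde{Q}$ is indecomposable, the only eigenvalue of $\tau$ on it is $1$.
Hence the socle of $\widetilde{Q}$ is the unit, and $\widetilde{\B}$ is unimodular.
A unimodular ribbon category is spherical, and so its center is modular; see~\cite[Section~5]{Sh3}.

The axioms show that $(A,\id)$, with the same structure morphisms, is a quantum-commutative quantum-symmetric algebra in $\widetilde{\B}\subset\mathcal{Z}(\widetilde{\B})$.
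It has trivial twist, and the same subobjects and tangle invariants as $A$.
\end{proof}

We make this assumption for the rest of the section.
Suppose that a cobordism contains handlebodies which meet its ends in disks.
We color a spine of them by $A$, using $u$ at interior univalent vertices if $A$ is unital.
The value of $J$ does not depend on the spine or on its ribbon structure.
Indeed, two choices differ by isotopy, IH-moves, twists of edges, flips of vertices and insertions of free edges~\cite{Is,II}, and each of these local moves holds for $A$.

A ring colored by $A$ gives a morphism
\[ \rho_X=(m\otimes\id)(\id\otimes c^2_{A,X})(\coev\otimes\id):X\to A\otimes X, \]
which is natural in $X$.
The solid torus $Y$ containing the ring is a morphism $\Theta\to A$.
Putting $\chi=J(Y)$, we have
\begin{equation}\label{eq:chi}
\rho_X=(\chi\otimes\id)J(C_X).
\end{equation}

Let $\B_A$ be the category of left $A$-modules $(M,\mu)$ in $\B$.
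A module is \textit{local} if $\mu\,c^2_{A,M}=\mu$.
Put $\pi_M=\mu\rho_M$.

\begin{lemma}[{cf.~\cite{KO}}]\label{lem:pi}
Let $A$ be simple.
Then $\pi$ is a natural endomorphism of the identity functor of $\B_A$.
The image of $\pi_M$ is local, and $\pi_M=d\cdot\id$ if $M$ is local.
In particular, $\pi^2=d\pi$.
\end{lemma}

\begin{proof}
Attach one more $A$-colored edge to the tail of a ring.
Sliding its end around a meridian of $Y$, respectively along a longitude, gives
\begin{align}
(m\otimes\id)\rho_{A\otimes X}&=(m\otimes\id)(\id\otimes\rho_X),\label{eq:meridian}\\
(m\otimes\id)\,c^2_{A,A\otimes X}\,(\id\otimes\rho_X)&=(m\otimes\id)(\id\otimes\rho_X).\label{eq:longitude}
\end{align}
Take $X=M$ and compose with $\mu$.
By the naturality of $\rho$ and $c$, these become
\[ \pi_M\mu=\mu(\id\otimes\pi_M),\qquad \mu\,c^2_{A,M}(\id\otimes\pi_M)=\mu(\id\otimes\pi_M). \]
So $\pi_M$ is $A$-linear with local image.
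If $M$ is local, the double braiding may be dropped from $\pi_M=\mu(\id\otimes\mu c^2_{A,M})(\coev\otimes\id)$, which leaves $d\cdot\id$.
\end{proof}

We now express $F_A(\horn)$ as a trace, for simple $A$.
Write the horned component of $H$ as the boundary sum of a solid torus with core $K$ and a handlebody, possibly a ball.
Then $H$ has a spine $K\cup\Gamma$, where $\Gamma$ meets $K$ only at the end of one edge.
Let $\Sigma\subset E(K)$ be a connected Seifert surface transverse to $\Gamma$, with the points of $\Sigma\cap\Gamma$ marked.

Cut $E(K)$ along $\Sigma$, taking the meridians of $K$ as the vertical lines of the side annulus.
The graph $\Gamma$ meets this annulus once.
Moving that point to the top, we obtain a morphism $W:\Sigma\to A\otimes\Sigma$.
Put
\begin{equation}\label{eq:f}
X=J(\Sigma),\qquad f=(m\otimes\id_X)(\id_A\otimes J(W)).
\end{equation}
This $f$ is an endomorphism of the free module $A\otimes X$.
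We denote the right partial trace over $X$ by $\ptr_X$.

\begin{lemma}\label{lem:trace}
Up to a non-zero scalar, which is $1$ if $\Delta_+=\Delta_-$, we have
\[ F_A(\horn)=\ptr_X(\pi_{A\otimes X}\,f)\circ u. \]
\end{lemma}

\begin{proof}
Consider the following diagram in $\Cob$.
Start with the coupon $W$, put a ring around its outgoing $\Sigma$-strand, join the tail to its outgoing $A$-strand, and close the $\Sigma$-strand on the right.
By Proposition~\ref{prop:KL}~(1) and \eqref{eq:meridian}, $J$ sends this diagram to the right-hand side.

The coupon and the closed strand have an unknotted solid torus $N$ as a neighborhood.
The diagram represents the cube with $N$ replaced by $W\cup(\Sigma\times[0,1])=E(K)$.
Here the longitude $\partial\Sigma$ of $K$ is glued to the meridian of $N$, and the meridian of $K$ to the preferred longitude of $N$.
The complement of $N$ in the cube is a solid torus with a ball removed.
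Its meridian is the preferred longitude of $N$, and its core is the circle of the ring.
So the gluing restores $S^3$ with a ball removed, and turns that circle into $K$.
The outgoing $A$-strand becomes the radial edge joining $\Gamma$ to $K$, and the edge going to the top becomes the horn.
Thus the diagram represents $\horn$.
\end{proof}

\begin{theorem}\label{thm:vanishing}
Let $A$ be a simple quantum-commutative quantum-symmetric algebra in a braided finite tensor category.
If $d=0$, then $F_A(\horn)=0$ for every handlebody-link $H$ and every choice of the horn.
\end{theorem}

\begin{proof}
A simple algebra is exact~\cite[Theorem~7.1]{CSZ}, so $\B_A$ is a finite tensor category~\cite{SY}.
The free module functor is a tensor functor.
Put $M=A\otimes X$, and let $p:M\to M^{**}$ be induced by the pivotal structure of $\B$.
Then $\ptr_X(\pi_Mf)\in\End_A(A)=k$ is the categorical trace of $p\,\pi_Mf$ in $\B_A$.

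By Lemma~\ref{lem:pi} we have $\pi^2=0$.
Hence $\pi$ is zero on simple modules, and by naturality on all semisimple modules.
Every morphism preserves socle filtrations, and so does the double dual functor.
Thus $p\,\pi_Mf$ induces zero on each layer of the socle filtration of $M$.
Traces are additive on exact sequences~\cite[Proposition~4.7.5]{EGNO}, so its trace is zero.
Now apply Lemma~\ref{lem:trace}.
\end{proof}

\begin{corollary}\label{cor:general}
Let $A$ be any quantum-commutative quantum-symmetric algebra, unital or not, in a braided finite tensor category.
There are simple separable direct factors $A_1,\dots,A_n$ $(n\ge0)$ of $A$ such that
\[ F_A(H)=\sum_iF_{A_i}(H),\qquad F_A(\horn)=\sum_iF_{A_i}(\horn) \]
for every handlebody-knot $H$ of genus at least $2$.
\end{corollary}

\begin{proof}
Let $N$ be the largest nilpotent ideal of $A$, and let $I$ be its orthogonal with respect to $\ev$.
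Then $I$ is an ideal and $NI=0$.
By~\cite[Theorem~7.1]{CSZ}, applied to $A/N$ with a unit adjoined, the image $\overline{I}$ of $I$ in $A/N$ is a product of simple algebras.
The algebra $A/N$ acts on $I$.
The unit of $\overline{I}$ acts as the identity on $I^2=\overline{I}I$, and as zero on $I\cap N$.
Hence $I^2\to\overline{I}$ is an isomorphism.

The ideal $I^2$ thus has a unit, and we get an orthogonal decomposition $A=I^2\times A'$.
Here $N\subset A'$, and $I':=I\cap A'$ lies in $N$.
So $m$ and $\ev$ vanish on $I'\otimes I'$.
On connected tangles $F_A$ is additive with respect to orthogonal products.
By Theorem~\ref{thm:vanishing}, it remains to show that $A'$ contributes zero.

Form $\rho$ and $\chi$ with $A'$.
Pairing the tail of $\rho_X$ with $N$ gives the partial trace over $A'$ of a morphism $A'\otimes N\otimes X\to A'\otimes X$, composed of the product and a double braiding.
This morphism raises the filtration $A'\supset N\supset N^2\supset\cdots$, so its partial trace is zero.
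By \eqref{eq:chi} and Proposition~\ref{prop:KL}~(2), the image of $\chi$ lies in $I'$.

Since the genus is at least $2$, we can choose a spine having two loops whose tails coincide or meet at a vertex.
Isolating the neighborhoods of these loops, we see that the invariant factors through $\ev(\chi\otimes\chi)$ or $m(\chi\otimes\chi)$, tensored with an identity.
Both are zero.
\end{proof}

\section{Invariants derived from unimodular tensor categories}

Let $\C$ be a unimodular finite tensor category.
Let $U:\ZC\to\C$ be the forgetful functor from its center, and let $R$ be the right adjoint of $U$.
Shimizu~\cite{Sh1} showed that $A=R(\one)$ is a commutative Frobenius algebra in $\ZC$.
We fix a Frobenius form $\lambda:A\to\one$, and put $\ev=\lambda m$.
The functor $R$ gives a tensor equivalence $\C\simeq\ZC_A$ which takes $UX$ to $A\otimes X$; see~\cite{BN}.
In particular, $A$ is simple.

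The counit $\varepsilon:UA\to\one$ is an algebra map.
The morphism $\Lambda=(\varepsilon\otimes\id)\coev$ is a non-zero integral of $\C$, and $\varepsilon\Lambda=d$.
By the Maschke theorem~\cite[Proposition~5.6]{Sh2},
\begin{equation}\label{eq:Maschke}
d\ne0\iff\text{$\C$ is semisimple}.
\end{equation}

If $\C$ consists of the modules over a unimodular Hopf algebra, then $\ZC$ consists of the Yetter--Drinfeld modules.
In that case $A$ is the Hopf algebra itself, with the structure used in~\cite{IM}, and $\varepsilon$, $\lambda$, $\Lambda$ have their usual meanings.

\begin{theorem}\label{thm:unimodular}
Let $A$ be a finite-dimensional unimodular Hopf algebra over any field, with module category $\C$, or let $A=R(\one)$ for a unimodular finite tensor category $\C$.
\begin{itemize}
\item[(1)] The scalar $v_A(H)$ defined by $F_A(\horn)=v_A(H)\,u$ is independent of the horn, and so is an invariant of handlebody-links.
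\item[(2)] If $\C$ is not semisimple, then $v_A(H)=0$ for all $H$.
If $\C$ is semisimple, then $v_A$ takes the non-zero value $d^g$ on the trivial handlebody-knot of genus $g$.
\end{itemize}
\end{theorem}

\begin{proof}
For a Hopf algebra we may extend scalars to an algebraic closure.
If $\C$ is not semisimple, both assertions follow from \eqref{eq:Maschke} and Theorem~\ref{thm:vanishing}.

Let $\C$ be semisimple.
Each trivial handle contributes a factor $d$, which gives (2).
For (1), put two horns on $H$.
This gives a morphism $(\psi\otimes\id)\coev:\one\to A\otimes A$ with $\psi\in\End(A)$.
Applying $\lambda$ to either horn deletes that horn.
The two scalars to be compared are therefore the $a$ and $b$ such that $\lambda\psi=a\lambda$ and $\psi u=bu$.

Since $\one\in\C$ is injective, so is $A=R(\one)$.
Hence the injective hull $Q$ of $\one\in\ZC$ is a summand of $A$.
As $\ZC$ is unimodular, $Q$ also has $\one$ as a quotient.
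The spaces $\Hom(\one,A)$ and $\Hom(A,\one)$ are one-dimensional, so $u$ and $\lambda$ factor through this summand.
The component $Q\to Q$ of $\psi$ is a scalar plus a nilpotent endomorphism, and both $a$ and $b$ equal that scalar.
\end{proof}

\section{Polynomial invariants derived from spherical tensor categories}

In this section $\C$ is \textit{spherical}.
This means that it is unimodular, and is given a pivotal structure whose square is the Radford isomorphism.
Then $\ZC$ is modular, with the pivotal structure induced from $\C$~\cite[Theorem~5.11]{Sh3}.
For a unimodular Hopf algebra, let $g_A$ be the distinguished grouplike element, with the convention that Radford's formula reads $S^4(a)=g_Aag_A^{-1}$.
A spherical structure is then a grouplike element $\ell$ such that $S^2(a)=\ell a\ell^{-1}$ and $\ell^2=g_A$.

For $X\in\ZC$ and any morphism $\eta:UX\to\one$ in $\C$, we have
\begin{equation}\label{eq:twist}
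\eta\,\theta_X=\eta.
\end{equation}
Indeed, $\theta_X$ is the right partial trace of $c_{X,X}$, and $(\eta\otimes\id)c_{X,X}=\id\otimes\eta$ by the naturality of the half-braiding.
Taking $\eta=\varepsilon$ and using the adjunction, we get $\theta_A=\id$.
So Section~3 applies directly in $\ZC$.

We regard $\pi$ as a natural endomorphism of $\id_{\C}$.
Then $\pi_{UX}=(\varepsilon\otimes\id)\rho_X$, and this morphism determines $\rho_X$ by adjunction.
The algebra $A$ is Lagrangian, that is, its local modules are the direct sums of copies of $A$; see~\cite{SY}.
By Lemma~\ref{lem:pi}, the image of $\pi$ on any object of $\C$ is a sum of copies of $\one$.
For a Hopf algebra this is evident, since $\pi$ is the action of $\Lambda$.

\begin{lemma}\label{lem:torus}
\begin{itemize}
\item[(1)] $\rho\ne0$, and $\rho_X\theta_X=\rho_X$ for all $X$.
\item[(2)] $\Delta_+=\Delta_-$.
\item[(3)] $\chi J(h)=\chi$ for every mapping class $h$ of $\Theta$.
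\end{itemize}
\end{lemma}

\begin{proof}
(1) By the naturality of the half-braiding of $X$,
\[ (\varepsilon\otimes\id)\rho_X=(\id\otimes\varepsilon)\,c_{A,X}\,(\Lambda\otimes\id). \]
Recall that $UA$ is the end $\int_{M\in\C}M\otimes M^*$, so that $\Hom(\one,UA)\simeq\End(\id_{\C})$; see~\cite{Sh2}.
The right-hand side is the component at $UX$ of the natural endomorphism corresponding to $\Lambda\ne0$.
Every object of $\C$ is a quotient of some $UX$, so $\rho\ne0$.
Since the image of $\pi_{UX}$ is a sum of copies of $\one$, \eqref{eq:twist} gives $\pi_{UX}\theta_X=\pi_{UX}$.
This proves the second assertion.

(2) Encircle an $X$-strand by a red unknot with framing $n$, and put an $A$-colored ring around the red curve.
By (1), applied to the variable color of the red curve, the value does not depend on $n$.
For $n=\pm1$ we blow down the red curve.
The ring then encircles the $X$-strand, and the value is $\Delta_\pm\rho_X\theta_X^{\mp1}=\Delta_\pm\rho_X$.
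Now use $\rho\ne0$.

(3) The mapping class group is generated by the Dehn twists along the meridian and the preferred longitude of $Y$.
The first extends over $Y$, and so fixes $\chi$.
The second, say $h$, extends over $C_X$ as the twist along the disk which the $X$-strand pierces.
Therefore
\[ (\chi J(h)\otimes\id)J(C_X)=\rho_X\theta_X^{\pm1}=\rho_X. \]
By \eqref{eq:chi} and Proposition~\ref{prop:KL}~(2), we have $\chi J(h)=\chi$.
\end{proof}

Now let $\Sigma$ be a compact connected oriented surface with any number of boundary circles.
Cap each circle by a disk with one $A$-colored point, and call the result $\widehat{\Sigma}$.
Let $W$ be a compact connected oriented $3$-manifold with disjoint subsurfaces $-\Sigma$ and $\Sigma'$ of this kind in its boundary.
Each component of the rest of $\partial W$ forms a closed surface together with the adjacent caps.
Fill each of these closed surfaces with an arbitrary handlebody, colored by $A$.
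This gives a cobordism $\widehat{W}:\widehat{\Sigma}\to\widehat{\Sigma}'$.
Put
\[ V_A(\Sigma)=V(\widehat{\Sigma}),\qquad V_A(W)=V(\widehat{W}). \]

\begin{proposition}\label{prop:filling}
$V_A(W)$ does not depend on the choice of the handlebodies, and $V_A$ is a functor.
\end{proposition}

\begin{proof}
A handlebody with given boundary is specified by a cut system of meridians.
By Hatcher and Thurston~\cite{HT}, any two cut systems are related by moves which replace one curve $\alpha$ by a curve $\beta$ meeting $\alpha$ once and missing the other curves.
So it suffices to treat one such move.

A neighborhood of $\alpha\cup\beta$ is a one-holed torus $\Theta$, which we may assume to miss the caps.
In each of the two handlebodies $\partial\Theta$ bounds a disk that cuts off a solid torus, and the remaining handlebodies agree.
Choose spines which cross this disk once and agree outside the solid tori.
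The two solid tori are then $Y$ and $Y\circ h$, for a mapping class $h$ of $\Theta$.

Remove a tube joining the two ends of $\widehat{W}$, away from the spines and the solid torus, to get morphisms of $\Cob$.
Push the disk to the top along an arc, dragging the edge which crosses it.
The two morphisms become
\[ (\ev\otimes\id)(Y\otimes\id)W_0,\qquad(\ev\otimes\id)((Y\circ h)\otimes\id)W_0 \]
with the same $W_0$.
They have the same value by Lemma~\ref{lem:torus}~(3).
Proposition~\ref{prop:KL}~(3) now gives the independence.

Handlebodies glued along disks form handlebodies.
Hence fillings of two composable manifolds compose to a filling of the composite, and $V_A$ is a functor.
\end{proof}

Let $E$ be a compact connected oriented $3$-manifold, and let $\phi\in H^1(E;\mathbb{Z})$ be primitive.
There is a connected, properly embedded surface $\Sigma$ dual to $\phi$.
To see this, take a dual surface with the fewest components.
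No two components have their positive sides, or their negative sides, in the same complementary region, since they could then be tubed together.
The dual graph is thus a directed path or cycle, and it is a single loop because $\phi$ is primitive.
Cutting $E$ along $\Sigma$ gives a connected manifold $E_\Sigma:\Sigma\to\Sigma$.

\begin{definition}
We put $P_A(E,\phi;t)=\det(\id-t\,V_A(E_\Sigma))\in k[t]$.
For a handlebody-link $H$ we write $P_A(H,\phi;t)=P_A(E(H),\phi;t)$.
\end{definition}

\begin{theorem}\label{thm:polynomial}
Let $\C$ be a spherical finite tensor category.
\begin{itemize}
\item[(1)] $P_A(E,\phi;t)$ does not depend on $\Sigma$.
Hence the set $\mathcal{P}_A(H)$ of the polynomials $P_A(H,\phi;t)$, for all primitive $\phi$, is an invariant of handlebody-links.
\item[(2)] For every handlebody-knot $H$ and every primitive $\phi$,
\[ v_A(H)=-d\,P_A'(H,\phi;0). \]
\item[(3)] For every handlebody-link $H$, the value $v_A(H)$ depends only on the oriented manifold $E(H)$.
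\end{itemize}
\end{theorem}

\begin{proof}
(1) Let $\Sigma$, $\Sigma'$ be two choices, and put $T=V_A(E_\Sigma)$, $T'=V_A(E_{\Sigma'})$.
Let $\tau$ be the positive generator of the deck group of the infinite cyclic cover defined by $\phi$.
Lift the surfaces so that $\Sigma'$ lies strictly between $\Sigma$ and $\tau^n\Sigma$ for some $n>0$.
The region $W_1$ from $\Sigma$ to $\Sigma'$ and the region $W_2$ from $\Sigma'$ to $\tau^n\Sigma$ are connected, because the cover and the surfaces are.
Proposition~\ref{prop:filling} gives
\[ V_A(W_1)T=T'V_A(W_1),\quad V_A(W_2)V_A(W_1)=T^n,\quad V_A(W_1)V_A(W_2)=(T')^n. \]
So $V_A(W_1)$ conjugates the invertible part of $T$ to that of $T'$, and the determinants agree.

(2) By Alexander duality, $\phi$ is the linking number with a primitive class in $H_1(H;\mathbb{Z})$.
After handle slides this class is represented by the core $K$ of a solid torus summand of $H$.
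Take $\Sigma$, $X$ and $f$ as in \eqref{eq:f}.
Removing small disks around the marked points of $\Sigma$ leaves a connected surface in $E(H)$ dual to $\phi$.
The cobordism $A\otimes\Sigma\to A\otimes\Sigma$ which defines $f$, with its side closed by $D^2\times[0,1]$, is a filling of $E(H)$ cut along this surface.
Hence $P_A(H,\phi;t)=\det(\id-tT)$, where
\begin{equation}\label{eq:T}
T=\Hom(\one,f)\quad\text{on}\quad\Hom_{\ZC}(\one,A\otimes X)=\Hom_{\C}(\one,UX).
\end{equation}

We must show that $v_A(H)=d\operatorname{Trace}T$.
If $d=0$, this is Theorem~\ref{thm:vanishing}.
Let $d\ne0$.
Since $U$ is pivotal, Lemma~\ref{lem:trace} says that $v_A(H)$ is the trace in $\C$ of the endomorphism $\pi_{UX}f$ of $UX$.
By Lemma~\ref{lem:pi}, $d^{-1}\pi_{UX}$ is the projection onto the subobject $\Hom_{\C}(\one,UX)\otimes\one$.
On this subobject $f$ acts as $T$, which proves the formula.

(3) Regard $E(H)$ as a morphism between two disks in one component of its boundary.
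Filling it with $H$ itself gives the tangle whose value is $m(F_A(\horn)\otimes\id)=v_A(H)\,\id_A$.
Thus $v_A(H)$ is the scalar by which $V_A(E(H))$ acts on $V_A(D^2)=ku$.
It does not depend on the filling by Proposition~\ref{prop:filling}, nor on the component by Theorem~\ref{thm:unimodular}.
\end{proof}

\begin{corollary}
For every finite-dimensional unimodular Hopf algebra $A$ in characteristic zero, $v_A(H)$ depends only on the oriented exterior of $H$.
\end{corollary}

\begin{proof}
If $A$ is not semisimple, then $v_A=0$.
Otherwise the Larson--Radford theorem, recalled in~\cite[Section~5]{IM}, shows that $S^2=\id$ and that $A^*$ is unimodular.
So $A$ is spherical with $\ell=1$.
\end{proof}

\section{First examples of the polynomials}

We keep the assumptions of Section~5.

\begin{example}\label{ex:trivial}
Let $O_g$ be the trivial handlebody-knot of genus $g$.
Its exterior is a handlebody, in which every primitive class is dual to a disk.
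Cutting along the disk leaves a handlebody of genus $g-1$, which acts on $V_A(D^2)=k$ by $d^{g-1}$.
Therefore
\[ \mathcal{P}_A(O_1)=\{1-t\},\qquad\mathcal{P}_A(O_g)=\{1-d^{g-1}t\}\quad(g\ge2). \]
\end{example}

\begin{example}\label{ex:fibered}
Let $H$ be a neighborhood of a fibered knot of Seifert genus $n$, and cut along the fiber.
The resulting endomorphism is induced by the monodromy, so it is invertible.
Hence
\[ \deg P_A(H,\phi;t)=\dim\Hom(\one,A\otimes J(\Theta)^{\otimes n}). \]
\end{example}

\begin{theorem}\label{thm:nontrivial}
Suppose that $\C$ is not equivalent to the category of vector spaces; for a Hopf algebra this means $\dim A>1$.
Then $\mathcal{P}_A$ distinguishes a neighborhood of the trefoil from $O_1$.
\end{theorem}

\begin{proof}
By Example~\ref{ex:fibered} and Proposition~\ref{prop:KL}~(2), the degree for the trefoil is the dimension of the space of natural morphisms $X\to A\otimes X$.
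This space contains $u\otimes\id$ and $\rho\ne0$.
If they were proportional, $\pi$ would be invertible, and every object of $\C$ would be a sum of copies of $\one$.
So the degree is at least $2$.
\end{proof}

\begin{remark}\label{rem:nonspherical}
Let $A$ be any finite-dimensional unimodular Hopf algebra.
Adjoin a grouplike element $\ell$ subject to $\ell a=S^2(a)\ell$ and $\ell^2=g_A$.
The Hopf algebra $\widetilde{A}=A\oplus A\ell$ has the two-sided integral $\Lambda(1+\ell)$.
The extension of $\lambda$ by zero is an integral on $\widetilde{A}$, so $g_{\widetilde{A}}=g_A$, and $\widetilde{A}$ is spherical.
Thus every such $A$ yields a non-trivial invariant $\mathcal{P}_{\widetilde{A}}$.
Note that Theorem~\ref{thm:polynomial}~(2) then recovers $v_{\widetilde{A}}$ rather than $v_A$.
\end{remark}

\section{The polynomials derived from $\overline{U}_q$}

Let $k=\mathbb{C}$, let $q\ne\pm1$ be a root of unity, and let $e$ be the order of $q^2$.
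Let $A=\overline{U}_q$ be the Hopf algebra of dimension $e^3$ in~\cite[Section~7]{IM}, with generators $K,E,F$.
It is unimodular, and the integrals listed there show that $\varepsilon(\Lambda)=0$ and $g_A=K^2$.
Since $S^2$ is conjugation by $K$, it is spherical with $\ell=K$.

\begin{theorem}\label{thm:Uq}
Let $A=\overline{U}_q$.
\begin{itemize}
\item[(1)] For every $q$, the invariant $v_A$ is identically zero, while $\mathcal{P}_A$ distinguishes the trefoil from the trivial knot.
\item[(2)] If $e$ is odd, then for every $g\ge2$ there is a handlebody-knot $H$ of genus $g$ such that $\mathcal{P}_A(H)\ne\mathcal{P}_A(O_g)$.
\end{itemize}
\end{theorem}

Part~1 follows from Theorems~\ref{thm:unimodular} and~\ref{thm:nontrivial}.
For Part~2 we need two lemmas.
Changing the sign of $E$ gives $\overline{U}_q\simeq\overline{U}_{-q}$, so we assume that $q$ has odd order $e\ge3$.
Then $A$ is a factorizable ribbon Hopf algebra~\cite{LM}.
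Its simple modules $L_1,\dots,L_e$, where $\dim L_n=n$, are self-dual, and $L_e$ is projective.
The long figure-eight knot with zero framing acts on $L_n$ by its normalized colored Jones polynomial.
By the formula of Habiro and Le (see~\cite{Ma}), this is
\[ x_n=\sum_{i=0}^{n-1}\prod_{l=1}^{i}(q^{n+l}-q^{-n-l})(q^{n-l}-q^{l-n}). \]

\begin{lemma}\label{lem:Jones}
If $n,n'<e$, then $x_nx_{n'}\ne x_e^2$.
\end{lemma}

\begin{proof}
By Galois conjugation we may assume that $q^2=\exp(2\pi\sqrt{-1}/e)$.
Put $s_i=\prod_{l=1}^i2\sin(\pi l/e)$.
Then $x_e=\sum_{i=0}^{e-1}s_i^2>0$.

Let $n<e$.
The $i$-th term of $x_n$ is zero if $n+i\ge e$.
Otherwise its absolute value is $s_{n+i}s_{e-n+i}/(s_ns_{e-n})$.
From $s_{n-1}s_{e-n}=s_{e-1}=e$ we get $s_ns_{e-n}=2e\sin(\pi n/e)\ge4$.
The Cauchy--Schwarz inequality now gives $|x_n|\le x_e/4$.
\end{proof}

By~\cite[Section~5]{IM}, the map $\iota(z)=S(z_{(1)})\otimes z_{(2)}$ is an isomorphism from $Z(A)$ to $\Hom_{\ZC}(\one,A\otimes A)$.
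Its inverse is $\varepsilon\otimes\id$.
So for each $\psi\in\End_{\ZC}(A)$ the element $\psi(\Lambda)$ is central, and
\begin{equation}\label{eq:iota}
(\id\otimes\psi)\coev=\iota(\psi(\Lambda)).
\end{equation}
Let $j\in\End_{\ZC}(A)$ be the value of $F_A$ on the long figure-eight knot.

\begin{lemma}\label{lem:nonnilpotent}
For some $r\ge0$, the element $j^r(\Lambda)$ is not nilpotent.
\end{lemma}

\begin{proof}
By factorizability, $\ZC\simeq\C\boxtimes\overline{\C}$, where $\overline{\C}$ has the reversed braiding, and $U$ becomes the tensor product.
Let $Q_n$ be the projective cover of $L_n$.
By adjunction, the multiplicity of $L_n\boxtimes L_{n'}$ in $A$ is $\dim\Hom(Q_n\otimes Q_{n'},\one)$.
This equals $\delta_{n,n'}$ if $n$ or $n'$ is $e$.
Hence $A=A_0\oplus A_1$ as an object of $\ZC$, where $A_0=L_e\boxtimes L_e$ and all composition factors of $A_1$ have $n,n'<e$.

The figure-eight knot is amphichiral, so it acts on $L_n\boxtimes L_{n'}$ by $x_nx_{n'}$.
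By Lemma~\ref{lem:Jones}, the projection $p$ onto $A_0$ is a polynomial in $j$.
The nilpotent elements of $Z(A)$ form a subspace, so it suffices to show that $y=p(\Lambda)$ is not nilpotent.

By \eqref{eq:iota} we have $y\ne0$.
Being central, $y$ is an invariant vector of $UA_0=L_e\otimes L_e$, and so it is a non-zero multiple of the coevaluation.
By adjunction, $\varepsilon|_{A_0}$ is a non-zero multiple of the evaluation.
The action of $y$ on a module $M$ is
\[ w\longmapsto(\id\otimes\varepsilon)\,c_{A_0,M}(y\otimes w). \]
In the half-braiding $c_{A_0,M}$, one factor $L_e$ passes over $M$ and the other passes under it.
So $y$ acts as a non-zero multiple of an $L_e$-colored circle around $M$.
For $M=L_e$ this circle has the value $\sum_{i=0}^{e-1}q^{e(e-1-2i)}=e\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Uq} (2)]
Take $r$ as in Lemma~\ref{lem:nonnilpotent}, and put $z_0=j^r(\Lambda)$.
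Join the two components of the Hopf link by $g-1$ parallel short edges, and tie $r$ figure-eight knots locally in each edge.
Let $H$ be a regular neighborhood of this graph; it has genus $g$.
Let $\phi$ be the linking number with the first component.

In \eqref{eq:f} take for $\Sigma$ the disk spanning the first component, which the second component pierces once.
Then $X=A$, and $f$ is the value of a ladder with $g-1$ knotted rungs.
By \eqref{eq:iota}, one rung has the value $(m\otimes m)(\id\otimes\iota(z_0)\otimes\id)$.
It sends $\iota(z)$ to
\[ S(z_{(1)})S((z_0)_{(1)})\otimes(z_0)_{(2)}z_{(2)}=\iota(z_0z). \]
By \eqref{eq:T},
\[ P_A(H,\phi;t)=\det\bigl(\id-t\,z_0^{\,g-1}\bigm|Z(A)\bigr). \]
This is different from $1$, since $z_0$ is not nilpotent.
On the other hand, $\mathcal{P}_A(O_g)=\{1\}$ by Example~\ref{ex:trivial}, since $d=0$.
\end{proof}

\begin{remark}
For even $e$ the algebra $\overline{U}_q$ has no simple projective module, and the argument above does not apply.
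We have not determined whether $\mathcal{P}_A$ is then non-trivial in genus at least $2$.
\end{remark}

\end{document}
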